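\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{slem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assertion}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dir}[2]{{\Uparrow}_{#1}^{#2}}
\newcommand{\case}[2]{\par\medskip\noindent\emph{Case} (#1)\ \ #2\par\smallskip}

\begin{document}

\title[Collapsed three-manifolds]{Collapsed three-manifolds and\\
  coverings without triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C23; Secondary 57K30}
\keywords{collapsing, lower curvature bound, graph manifolds, Morse theory}

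\begin{abstract}
We give a short proof of the theorem of Shioya and Yamaguchi that a closed
orientable three-manifold with sectional curvature at least $-1$ and small
volume is a graph manifold, unless it has small diameter and finite
fundamental group. The proof needs no stability theorem, soul theorem,
gluing of fibrations, hyperbolization or Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the topology of three-manifolds whose volume
collapses while the sectional curvature stays bounded below. No other bound
on the curvature is imposed, and the diameter may be arbitrarily large.

By a \emph{graph manifold} we mean a compact orientable three-manifold that
can be cut along finitely many disjoint tori into Seifert fibered spaces.
We give a new proof of the following result.

\begin{thm}[Shioya--Yamaguchi \cite{SY05}]\label{thm:main}
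There are constants $\epsilon_0,\delta_0>0$ with the following property.
Let $M$ be a closed orientable Riemannian three-manifold with sectional
curvature $K\ge-1$ and $\vol(M)<\epsilon_0$. Then
\begin{enumerate}
\item $M$ is a graph manifold, or
\item $\diam(M)<\delta_0$ and $\pi_1(M)$ is finite.
\end{enumerate}
\end{thm}

The proof in \cite{SY05} glues local circle actions. These come from the
classification in \cite{SY00}, which rests on Perelman's stability theorem
and on a soul theorem for three-dimensional Alexandrov spaces. A variant of
Theorem~\ref{thm:main} is a step in the proof of geometrization
\cite[7.4]{Pe03}, and was proved again by Morgan--Tian \cite{MT}, Cao--Ge
\cite{CaoGe} and Kleiner--Lott \cite{KL}. These authors also construct local
fibrations of several kinds and make them compatible. They use either the
stability theorem or extra curvature bounds on noncollapsed balls.

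The work closest to ours is that of Bessi\`eres, Besson, Boileau, Maillot and
Porti \cite{BBBMP}, who replace fibrations by coverings in the manner of
Gromov \cite{Gr}. They assume the extra curvature bounds, take $M$
irreducible and not simply connected, and conclude by means of simplicial
volume and Thurston's hyperbolization of Haken manifolds.

Our argument has three parts. Let $\G$ be the class of compact orientable
three-manifolds, possibly disconnected, whose components become graph
manifolds when their boundary spheres are capped off with balls.
\begin{enumerate}
\item[(a)] If $\diam(M)\ge\delta_0$, then around every point there is an
 interval of radii, of definite length, for which the smoothed metric balls
 belong to $\G$. This is proved by Morse theory on $M$. A function that is
 concave in two directions at its critical points produces a handlebody, and
 the Margulis lemma bounds the genus.
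\item[(b)] Cover $M$ by such balls, with random radii. If the volume is
 small, then with positive probability no point lies on three of the
 boundaries. This is the only use of the volume.
\item[(c)] A three-manifold covered by members of $\G$ whose boundaries have
 no triple point belongs to $\G$. This is a cut-and-paste argument, and it
 takes the place of all gluing of fibrations.
\end{enumerate}
Besides comparison geometry and the first properties of Alexandrov spaces, we
quote the generalized Margulis lemma and some classical three-manifold
topology. These results are stated where they are used.

Several ideas are borrowed. Concave sums of distance functions are due to
Perelman \cite{Pe94}, and Kapovitch \cite{Ka02,Ka05} lifted them to
approximating manifolds, including collapsing ones. Partial convexity was
used to bound Morse indices by Sha \cite{Sha} and Wu \cite{Wu}, and recently
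by Reiser and Zarei \cite{RZ} in the study of local topology. Rescaling at a
maximum point goes back to \cite{SY00} (see also \cite{Ya12}), and the study
of the maximum set of a concave function to Cheeger and Gromoll \cite{ChGr}.
Part (b) is akin to the choice of spheres in \cite{Pa}, and (c) is in the
tradition of Hempel and McMillan \cite{HM}. To our knowledge, the criterion
(c) and the argument that replaces the soul theorem in (a) are new. We do not
treat the local curvature bounds of \cite{Pe03}.

Section~\ref{sec:dist} contains the Morse theory. In Section~\ref{sec:local}
we dispose of small diameters and prove (a), except near one-dimensional
limits. Section~\ref{sec:cover} contains (b) and the proof of
Theorem~\ref{thm:main}. We prove (c) in Section~\ref{sec:glue}, and the
remaining case of (a) in Section~\ref{sec:one}.

\section{Distance functions and handlebodies}\label{sec:dist}

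Throughout, $M$ and $M_i$ are closed connected orientable Riemannian
three-manifolds. We write $g$ for the metric, $|xy|$ for the distance, $d_A$
for the distance from a closed set $A$, and $B(p,r)$ for the closed ball.

We use the following facts from \cite{BGP}. A sequence of pointed manifolds
$M_i$ with $K\ge-1$ subconverges to an Alexandrov space with curvature
$\ge-1$ and dimension at most three. In such a space, each space of
directions is compact, the directions of geodesics are dense in it, and it is
infinite if the dimension is at least two. A one-dimensional Alexandrov space
is a segment, a circle, a half-line or a line. An $n$-dimensional one has a
point $o$ with tangent cone $\R^n$. At $o$ there is a \emph{strainer}, that
is, points $a_1^\pm,\dots,a_n^\pm$ whose comparison angles at $o$ are as
close as we like to the angles between the vectors $\pm e_1,\dots,\pm e_n$ of
an orthonormal basis.

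Let $M$ have $K\ge-k^2$. For $y\notin A$, let $\dir yA$ be the set of unit
initial vectors of shortest geodesics from $y$ to $A$. Let $v\in\dir yA$, and
let $m$ be the midpoint of the corresponding geodesic. Then $d_m+d_A(y)/2$ is
smooth near $y$ and touches $d_A$ from above at $y$, where it has gradient
$-v$ and Hessian at most $(2/d_A(y)+k)g$. We call a constant $c$ a
\emph{Hessian bound} for $d_A$ on a set if $c\ge2/d_A+k$ there. If this holds
along a minimal geodesic from $y$ to $z$ with initial vector $\xi$, then
semiconcavity and the first variation formula give
\begin{equation}\label{eq:semi}
 \langle -v,\xi\rangle\ \ge\ \frac{d_A(z)-d_A(y)}{|yz|}-\frac c2\,|yz|
 \qquad\text{for all } v\in\dir yA .
\end{equation}

Consider a finite sum $f=\sum_j\varphi_j\circ d_{A_j}$ near a compact set
$\Omega$ disjoint from the $A_j$, where the $\varphi_j$ are smooth and
increasing. Let $c_j$ be a Hessian bound for $d_{A_j}$ on $\Omega$. For
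$y\in\Omega$, let $J_y$ be the set of all pairs $(w,Q)$ of the form
\begin{equation}\label{eq:jet}
 w=-\sum_j\varphi_j'\int v\,d\mu_j,\qquad
 Q=\sum_j\Bigl(\varphi_j'c_j\,g+\varphi_j''\int v\otimes v\,d\mu_j\Bigr),
\end{equation}
where $\mu_j$ is a probability measure on $\dir y{A_j}$ and the derivatives
are taken at $d_{A_j}(y)$. Each $J_y$ is convex, and $J=\bigcup_yJ_y$ is a
compact subset of the bundle of pairs (vector, quadratic form) over $\Omega$.
The next lemma is a version of the smoothing theorems of Richberg \cite{Ri}
and Greene--Wu \cite{GW}.

\begin{lem}\label{lem:smooth}
Let $\mathcal O$ be a neighborhood of $J$ and let $\theta>0$. There is a
smooth function $F$ such that at each point of $\Omega$ we have
$|F-f|<\theta$, and $(\nabla F,Q)\in\mathcal O$ for some $Q\ge\Hess F$.
\end{lem}

\begin{proof}
The fiberwise convex hulls of small open neighborhoods of $J$ shrink to $J$,
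by Carath\'eodory's theorem. So we may take $\mathcal O$ open with convex
fibers. The set $\mathcal O^-$ of pairs $(w,Q')$ with $Q'\le Q$ for some
$(w,Q)\in\mathcal O$ is then also open with convex fibers.

For each $a\in\Omega$, the upper barriers described above give a smooth
function $h_a$ with $h_a(a)=f(a)$ and $h_a>f$ on $\Omega-\{a\}$, such that
$(\nabla h_a,\Hess h_a)\in\mathcal O^-$ on a compact neighborhood $U_a$ of
$a$ in $\Omega$. Subtract from $h_a$ a positive constant less than $\theta$,
so small that still $h_a>f$ on $\Omega-U_a$. By compactness, finitely many of
these functions satisfy $f-\theta<\min_ah_a<f$ on $\Omega$. Put
\[
 F=-\frac1\Lambda\log\sum_ae^{-\Lambda h_a},\qquad
 m_a=e^{\Lambda(F-h_a)} .
\]
Then $\sum m_a=1$, $\nabla F=\sum m_a\nabla h_a$ and
$\Hess F\le\sum m_a\Hess h_a$. As $\Lambda\to\infty$, we have
$F\to\min_ah_a$ uniformly, and $m_a\to0$ uniformly on $\Omega-U_a$. Hence
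$(\nabla F,\Hess F)\in\mathcal O^-$ on $\Omega$ for large $\Lambda$.
\end{proof}

If $f=d_A+{\rm const}$, we call $F$ a \emph{smoothing} of $f$ on $\Omega$,
and we arrange by a partition of unity that $|F-f|<\theta$ on all of $M$.
Suppose that $\langle-v,\zeta\rangle>a$, or that $|{-v}-\zeta|<a$, for all
$(y,\zeta)$ in a compact subset of $TM|_\Omega$ and all $v\in\dir yA$. For a
suitable $\mathcal O$ the same inequality holds with $\nabla F$ in place of
$-v$. Smoothings are always chosen to inherit the finitely many such
inequalities in use. For a sequence $M_i$ they are chosen separately for each
$i$, with $\theta\to0$.

\begin{lem}\label{lem:handle}
Let $\Omega$ be a compact connected three-dimensional submanifold of $M$ with
nonempty boundary, possibly with corners. Suppose that $f$ is as above and
that
\begin{enumerate}
\item at each $y\in\partial\Omega$ there is a vector $e$, pointing strictly
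 into $\Omega$, with $\langle w,e\rangle>0$ for all $(w,Q)\in J_y$;
\item if $(0,Q)\in J$, then $Q$ has negative trace on every two-plane.
\end{enumerate}
Then $\Omega$ is a handlebody.
\end{lem}

\begin{proof}
By a partition of unity we may take $e$ to be a vector field. Both conditions
then hold on a neighborhood of $J$. Lemma~\ref{lem:smooth} and a small
perturbation give a Morse function $F$ that increases along $e$, and whose
Hessian has at least two negative eigenvalues at each critical point. Round
the corners, keeping $e$ transverse to the boundary. In a collar made of flow
lines of $e$, modify $-F$ without creating critical points so that it becomes
constant and maximal on $\partial\Omega$. This function builds the orientable
manifold $\Omega$ from handles of index zero and one.
\end{proof}

\section{Local structure}\label{sec:local}

We need two classical facts about graph manifolds (Waldhausen \cite{Wa}; see
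also \cite[Section~2.4]{Ma}). A connected sum is a graph manifold if and only
if both summands are. Cutting a graph manifold along disjoint incompressible
tori yields graph manifolds.

\begin{lem}\label{lem:G}
The class $\G$ is closed under
\begin{enumerate}
\item oriented gluing along boundary components;
\item cutting along disjoint spheres and incompressible tori;
\item attaching a two-handle, and cutting along a properly embedded disk.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from the definition and the two facts, a
nonseparating sphere corresponding to a summand $S^2\times S^1$. Attaching a
two-handle along an inessential curve amounts to removing a ball. Along an
essential curve in a torus, it amounts to gluing in a solid torus and
removing a ball.

Let $D$ be a properly embedded disk in $N\in\G$. If $\partial D$ is essential
in a boundary torus $T$, let $S$ be the sphere that bounds a neighborhood of
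$T\cup D$. Cutting along $D$ amounts to cutting along $S$ and discarding that
neighborhood. If $\partial D$ bounds a disk $D'\subset\partial N$, let $S$ be
$D\cup D'$ pushed into the interior. Cutting along $D$ amounts to cutting
along $S$ and capping off one copy of $S$.
\end{proof}

The generalized Margulis lemma is due to Fukaya and Yamaguchi \cite{FY}, and
the bound on the index to Kapovitch, Petrunin and Tuschmann \cite{KPT}. The
form below follows by scaling from \cite[Theorem~1]{KW}.

\begin{thm}\label{thm:margulis}
There are $\epsilon_*\in(0,1)$ and an integer $C_*$ such that, if $M$ has
$K\ge-1$, $p\in M$ and $0<s\le1$, then the image of
$\pi_1(B(p,\epsilon_*s))$ in $\pi_1(B(p,s))$ has a nilpotent subgroup of
index at most $C_*$.
\end{thm}

\begin{lem}\label{lem:nil}
Let $N$ be a compact connected orientable three-manifold with nonempty
boundary and virtually nilpotent fundamental group.
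\begin{enumerate}
\item $\partial N$ consists of spheres and tori.
\item If $N$ is a handlebody with at most one two-handle attached, then
 $N\in\G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, capping off the spheres gives a manifold with nonempty
boundary and $\chi<0$. Since $b_1\ge1-\chi$ for manifolds with nonempty
boundary, it has cyclic covers of all degrees, and their first Betti numbers
are unbounded. But these numbers are at most the Hirsch length of $\pi_1(N)$.

(2) Let $n$ be the genus of the handlebody. If $n\le1$, use
Lemma~\ref{lem:G}. By (1), $\chi(N)$ is the number of boundary spheres. So
the only other possibility is that $n=2$, there is a two-handle, and
$\partial N$ consists of tori. In that case $N$ has a Heegaard splitting of
genus two.

If $N$ is reducible, then so is the splitting, by Haken's lemma
\cite[Lemma~1.1]{CG}. Thus $N$ is a connected sum of two manifolds with
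splittings of genus one. These are solid tori or lens spaces, including $S^3$
and $S^2\times S^1$.

If $N$ is irreducible with compressible boundary, it is a solid torus.
Finally, let $N$ be irreducible with incompressible boundary. It is
aspherical, so $\pi_1(N)$ has cohomological dimension, and hence Hirsch
length, at most two. A boundary torus therefore carries a subgroup of finite
index. By the finite index theorem \cite[Theorem~10.6]{He}, $N$ is then an
interval bundle over the torus or the Klein bottle, and these are Seifert
fibered.
\end{proof}

We next settle the case of small diameter. The fibration below is a special
case of Yamaguchi's theorem \cite{Ya91}, of which we include a direct proof.

\begin{lem}\label{lem:small}
There is $\delta_0>0$ such that, if $K\ge-1$, $\diam(M)<\delta_0$ and
$\pi_1(M)$ is infinite, then $M$ is Seifert fibered.
\end{lem}

\begin{proof}
Let $d>0$ be a small constant. If $\delta_0$ is small enough,
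Theorem~\ref{thm:margulis} gives a regular cover $M'$, of degree at most
$C_*!$ and diameter at most $d$, with $\Gamma=\pi_1(M')$ infinite and
nilpotent. Take a homomorphism $\omega:\Gamma\to\R$ with infinite cyclic
image. Scale it so that $\sup\omega(\gamma)/|x\,\gamma x|=1$, where
$\gamma\ne1$ and $x$ runs over the universal cover. For a base point $x_0$,
the function $h(y)=\inf_\gamma(|y\,\gamma x_0|+\omega(\gamma))$ is finite and
$1$-Lipschitz, and $h\circ\gamma=h+\omega(\gamma)$.

Choose $x$ and $\gamma\neq1$ with $\omega(\gamma)\ge(1-d)|x\,\gamma x|$. Along
a periodic broken geodesic through the points $\gamma^kx$, the mean slope of
$h$ is at least $1-d$. So $h$ increases by at least $2-2d$ on some subarc of
length two. Every point $y$ is within $d$ of a translate of the midpoint of
this arc. Hence there are points $y^\pm$ with
\[
 |yy^\pm|\le1+d,\qquad \pm(h(y^\pm)-h(y))\ge1-3d .
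\]
Put $u(y)=\min_z\,(h(z)+|yz|^2/2)$. A minimizing point $z$ satisfies
\[
 -|yz|+|yz|^2/2\ \le\ h(z)-h(y)+|yz|^2/2\ \le\ -1/2+O(d),
\]
by comparison with $y^-$. So both $|yz|$ and $h(y)-h(z)$ are $1+O(\sqrt d)$,
and $|zy^+|\ge2-O(\sqrt d)$. By Toponogov's theorem, for small $d$ all
directions from $y$ to minimizing points make obtuse angles with a direction
to $y^+$. Thus $u$ has no critical points in the sense of Grove and Shiohama
\cite{GS}. It descends to a map $M'\to\R/\omega(\Gamma)$, which the usual
mollification turns into a submersion.

Since $\Gamma$ is nilpotent, the components of the fibers are spheres or
tori, and $M'$ is $S^2\times S^1$, $T^3$ or a nilmanifold. A closed
orientable manifold covered by $S^2\times\R$ is $S^2\times S^1$ or
$\R P^3\#\R P^3$ \cite{To}. A smooth action of a finite group on a closed
flat or Nil three-manifold preserves a metric of the same type
\cite[Theorem~2.1]{MS}, so in the other cases $M$ is flat or Nil. All these
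manifolds are Seifert fibered.
\end{proof}

We fix this $\delta_0$ and turn to metric balls.

\begin{defn}
A ball $B(p,t)$ in $M$ is \emph{good} if for every $\theta>0$ there is a
smooth compact domain $N\in\G$ with
$B(p,t-\theta)\subset N\subset B(p,t+\theta)$.
\end{defn}

\begin{thm}\label{thm:local}
Let $X$ be an Alexandrov space with curvature $\ge-1$ and $1\le\dim X\le3$,
and let $x\in X$. There is $r=r(X,x)\in(0,1]$ with the following property. If
$M_i$ has $K\ge-1$, $(M_i,p_i)\to(X,x)$ and $t_i\to t\in(0,r]$, then
$B(p_i,t_i)$ is good for all large $i$.
\end{thm}

\begin{proof}
Choose finitely many geodesics from $x$ whose directions are $1/10$-dense,
with at least three directions if $\dim X\ge2$. Shorten them to a common
length $\ell$, with distinct endpoints, and let $A$ be the set of endpoints.
Put $c=4/\ell+1$. By triangle comparison, for small $r\le1/(100c)$ we have
\begin{equation}\label{eq:peak}
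 d_A(y)\le\ell-\tfrac9{10}|xy|\qquad\text{on } B(x,2r).
\end{equation}
Lift $A$ to finite sets $A_i\subset M_i$. For large $i$, the constant $c$ is
a Hessian bound for $d_{A_i}$ on $B(p_i,4r)$.

Put $\tau=\epsilon_*t/8$. By \eqref{eq:semi} and \eqref{eq:peak}, for large
$i$ and $\tau\le|p_iy|\le2r$, we have $\langle-v,\xi\rangle>4/5$ for all
$v\in\dir y{A_i}$ and $\xi\in\dir y{p_i}$. So a smoothing $\rho_i$ of
$d_{p_i}$ on this annulus satisfies
\begin{equation}\label{eq:rho}
 |\nabla\rho_i|<4/3,\qquad
 \langle\nabla\rho_i,v\rangle>4/5\quad\text{for all } v\in\dir y{A_i}.
\end{equation}
Let $N_i=\{\rho_i\le t_i\}$. The error $|\rho_i-d_{p_i}|$ can be made as
small as we please for each $i$. Arguing by contradiction, it therefore
suffices to prove that $N_i\in\G$ for infinitely many $i$.

The gradient flow of $\rho_i$ deformation retracts $N_i$ onto
$\{\rho_i\le2\tau\}$, and
\[
 \{\rho_i\le2\tau\}\subset B(p_i,\epsilon_*t/2)\subset B(p_i,t/2)\subset N_i .
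\]
Hence $N_i$ is connected, and by Theorem~\ref{thm:margulis}
\begin{equation}\label{eq:nil}
 \text{$\pi_1(N_i)$ is virtually nilpotent.}
\end{equation}

\case{A}{$\dim X\ge2$.}
Take three points $a_1,a_2,a_3$ of $A$. Their pairwise comparison angles at
$x$ exceed some $\alpha>0$. Put $\lambda=4c/\sin^2(\alpha/2)$. We require of
$r$, in addition, that $r<1/(30\lambda)$ and that these comparison angles
exceed $\alpha$ at every point of $B(x,2r)$. Denote the lifts in $A_i$ by the
same letters, and consider on $N_i$
\[
 f=d_{A_i}+\sum_{j=1}^3\varphi\circ d_{a_j},\qquad
 \varphi(s)=\frac s{10}-\frac\lambda2(s-\ell)^2 .
\]
For large $i$ we have $0<\varphi'<1/5$ on the relevant range. By
\eqref{eq:rho}, condition (1) of Lemma~\ref{lem:handle} holds with
$e=-\nabla\rho_i$.

Any vectors $v_j\in\dir y{a_j}$, $j=1,2,3$, make pairwise angles greater than
$\alpha$. So for any unit vector $n$, one of them makes an angle at least
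$\alpha/2$ with both $n$ and $-n$. Thus $\sum v_j\otimes v_j$ has trace at
least $\sin^2(\alpha/2)$ on $n^\perp$. The trace on $n^\perp$ of any $Q$ in
\eqref{eq:jet} is therefore at most
\[
 2c\,(1+3/5)-\lambda\sin^2(\alpha/2)<0 .
\]
By Lemma~\ref{lem:handle}, $N_i$ is a handlebody, and $N_i\in\G$ by
Lemma~\ref{lem:nil}.

\case{B}{$\dim X=1$.}
This case is deferred to Section~\ref{sec:one}.
\end{proof}

\begin{cor}\label{cor:uniform}
There is $r_0>0$ such that, if $K\ge-1$, $\diam(M)\ge\delta_0$ and $p\in M$,
then for some $s\in[r_0,1/2]$ all the balls $B(p,t)$ with $s\le t\le2s$ are
good.
\end{cor}

\begin{proof}
Otherwise, take counterexamples $(M_i,p_i)$ for $r_0=1/i$. A subsequence
converges to some $(X,x)$, and $X$ is not a point. Let $r=r(X,x)$. For large
$i$ there is $t_i\in[r/2,r]$ such that $B(p_i,t_i)$ is not good. A convergent
subsequence of the $t_i$ contradicts Theorem~\ref{thm:local}.
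\end{proof}

\section{Covering}\label{sec:cover}

In a compact orientable three-manifold $V$, a \emph{piece} will mean a
compact three-dimensional submanifold $N\in\G$ whose frontier
$N\cap\overline{V-N}$ is a closed surface, possibly empty, in the interior of
$V$. The following lemma is purely topological, and will be proved in
Section~\ref{sec:glue}.

\begin{lem}\label{lem:glue}
Let $N_1,\dots,N_m$ be pieces in $V$ with frontiers
$\Sigma_1,\dots,\Sigma_m$. If the sets $N_j-\Sigma_j$ cover $V$ and no point
lies on three of the $\Sigma_j$, then $V\in\G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:small} we may assume that $\diam(M)\ge\delta_0$. Take a
maximal set $p_1,\dots,p_m$ of points at mutual distance at least $r_0$. By
the Bishop--Gromov inequality, no point lies in more than $L$ of the balls
$B_j=B(p_j,1)$, where $L$ depends only on $r_0$. We set
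\[
 \epsilon_0=(r_0/L)^3 .
\]
Let $s_j$ be given by Corollary~\ref{cor:uniform} at $p_j$, and choose radii
$t_j\in[s_j,2s_j]$ independently and uniformly at random. The balls
$B(p_j,t_j)$ are good, and the corresponding open balls cover $M$.

The spheres with indices $j<k<l$ have a common point only if $(t_j,t_k,t_l)$
lies in the image of $B_j\cap B_k\cap B_l$ under
$(d_{p_j},d_{p_k},d_{p_l}):M\to\R^3$. This map is Lipschitz with Jacobian at
most one, so it does not increase volume. Hence the probability that some
three spheres have a common point is at most
\[
 r_0^{-3}\sum_{j<k<l}\vol(B_j\cap B_k\cap B_l)\ \le\ r_0^{-3}L^3\vol(M)\ <\ 1 .
\]
Fix radii for which this does not happen. By compactness, domains $N_j\in\G$
close enough to the balls $B(p_j,t_j)$ satisfy the hypotheses of
Lemma~\ref{lem:glue}. So $M\in\G$, and since $M$ is closed it is a graph
manifold.
\end{proof}

\section{Gluing}\label{sec:glue}

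Let $N$ be a piece with frontier $\Sigma$, and let $D$ be a disk in the
interior of $V$ that meets $\Sigma$ transversally in $\partial D$ and nowhere
else. By \emph{surgery} of $N$ along $D$ we mean adding a thin neighborhood
of $D$ to $N$ if $D$ lies outside $N$, and removing one if $D$ lies inside.
The result is a piece, by Lemma~\ref{lem:G}(3).

\begin{slem}\label{slem:union}
The union of two pieces $N$ and $N'$ with disjoint frontiers is a piece.
\end{slem}

\begin{proof}
Let $\Sigma$ be the part of the frontier of $N'$ that lies in $N$. It is a
union of spheres and tori in the interior of $N$. Suppose that one of the
tori is compressible in $N$. The innermost circle argument then gives a
compressing disk for some torus of $\Sigma$, lying in the interior of $N$ and
meeting $\Sigma$ only in its boundary. Surgery of $N'$ along this disk turns
the torus into a sphere, keeps the frontiers disjoint, and does not change
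$N\cup N'$.

So we may assume that all tori of $\Sigma$ are incompressible in $N$. Now
$\overline{N-N'}$ is a union of components of $N$ cut along $\Sigma$, and
$N\cup N'$ is obtained by gluing it to $N'$ along $\Sigma$. By
Lemma~\ref{lem:G}, $N\cup N'\in\G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
After a small perturbation the $\Sigma_j$ are pairwise transverse. As there
are no triple points, they intersect in disjoint circles, which we call
double curves.

Suppose that a double curve bounds a disk $D$ in some $\Sigma_j$. Take $D$
innermost, so that its interior meets no other frontier, and let
$\partial D\subset\Sigma_j\cap\Sigma_k$. A point of $\partial D$ lies in
$N_l-\Sigma_l$ for some $l$, and necessarily $l\ne j,k$. Since $D$ is
connected and misses $\Sigma_l$, all of $D$ lies in $N_l-\Sigma_l$. Surgery
of $N_k$ along $D$ therefore preserves the covering property. It removes the
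double curve $\partial D$ and creates no new intersections.

Repeating this, we may assume that each double curve is essential in both
surfaces that contain it. Any component of a frontier that contains double
curves is then a torus, and they cut it into annuli. Fiber these annuli by
circles. The fibration extends to a regular neighborhood, because near a
double curve $Z=\bigcup\Sigma_j$ is the product of a cross with a circle.
Thus each component of a regular neighborhood $U$ of $Z$ is either a product
neighborhood of a sphere or torus of $Z$, or a circle bundle in which every
$\Sigma_j$ is a union of fibers. In particular, $U$ cut along $\Sigma_j$
belongs to $\G$.

Choose such neighborhoods $U_1,\dots,U_m$ of $Z$, each in the interior of the
next. The manifold $N_j\cup U_j$ is obtained by gluing $N_j$ along $\Sigma_j$
to some components of $U_j$ cut along $\Sigma_j$. So it is a piece, and its
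frontier lies in $\partial U_j$. These $m$ pieces cover $V$ and have disjoint
frontiers. Sublemma~\ref{slem:union} and induction give $V\in\G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local} in Case (B)}\label{sec:one}

We keep the notation of that proof, and must show that $N_i\in\G$ for
infinitely many $i$. We pass to subsequences without mention, and $o(1)$
refers to $i\to\infty$.

Let $q_i$ be a maximum point of $d_{A_i}$ on $B(p_i,2r)$, and put
\begin{gather*}
 b_i=d_{A_i}-d_{A_i}(q_i),\\
 s_i=\max\bigl\{|q_iy| : y\in B(p_i,2r),\ b_i(y)\ge-|q_iy|/2\bigr\}.
\end{gather*}
By \eqref{eq:peak}, $q_i\to x$ and $s_i\to0$. If $s_i=0$ for infinitely many
$i$, replace these by positive numbers tending to zero so fast that
$(s_i^{-1}M_i,q_i)\to(\R^3,0)$.

\emph{From now on, all distances and the functions $b_i$ and $\rho_i$ are
divided by $s_i$.} The Hessian bound for $d_{A_i}$ becomes $c_i=cs_i\to0$,
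and $N_i$ contains balls around $q_i$ whose radii tend to infinity. For
$y\in N_i$ we have $c_i|q_iy|\le1/50$ and
\begin{equation}\label{eq:proper}
 b_i(y)\le0,\qquad b_i(y)<-|q_iy|/2\quad\text{if } |q_iy|>1 .
\end{equation}
Let $(M_i,q_i)\to(Y,q)$ and $b_i\to b$. Taking limits of shortest geodesics
to $A_i$, we find from each point of $Y$ a \emph{descending ray}, along which
$b$ decreases at unit speed.

\begin{ass}\label{ass:dim}
$\dim Y\ge2$.
\end{ass}

\begin{proof}
Unless $Y=\R^3$, the definition of $s_i$ gives a point $y$ with $|qy|=1$ and
$b(y)\ge-1/2$. Suppose that $Y$ is a line or a half-line, and let $y'$ lie
strictly between $q$ and $y$. A descending ray from $y'$ cannot pass through
the maximum point $q$, so it passes through $y$. Letting $y'\to q$, we get
$b(y)=-1$, a contradiction.
\end{proof}

Let $C=\{b=0\}$ be the maximum set of $b$. It is a compact subset of
$B(q,1)$, and the sets $\{b\ge-\epsilon\}$ shrink to $C$ as $\epsilon\to0$.
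Since $c_i\to0$, a limit of minimal geodesics of $M_i$ lies in $C$ if its
endpoints do. So $C$, with the restricted metric, is an Alexandrov space.

Let $\epsilon\in(0,1/4)$ be a constant to be chosen below, independently of
$i$. Let $\beta_i$ be a smoothing of $b_i$ on $N_i$, and put
\[
 W_i=\{y\in N_i:\beta_i(y)\ge-\epsilon\}\subset B(q_i,1).
\]
If $y\in N_i$ and $b_i(y)\le-\epsilon/2$, then \eqref{eq:semi} and
\eqref{eq:proper} give $\langle-v,\xi\rangle>\epsilon/4$ for all
$v\in\dir y{A_i}$ and $\xi\in\dir y{q_i}$, when $i$ is large. So
$\nabla\beta_i\ne0$ at such points. Along $\partial N_i$, the vector
$\nabla\beta_i$ points inward by \eqref{eq:rho}. Hence
\begin{equation}\label{eq:collar}
 N_i-\interior W_i\cong\partial N_i\times[0,1],\qquad N_i\cong W_i .
\end{equation}
This collar belongs to $\G$, by \eqref{eq:nil} and Lemma~\ref{lem:nil}(1).

Let $z_i\in M_i$ converge to a point of $C$, so that $b_i(z_i)\to0$. For
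$y\in B(q_i,1)$, $v\in\dir y{A_i}$ and $\zeta\in\dir y{z_i}$,
inequality \eqref{eq:semi} gives
\begin{align}
 \langle-v,\zeta\rangle&\ge-o(1)
   &&\text{if $|yz_i|$ is bounded away from $0$,}\label{eq:weak}\\
 \langle-v,\zeta\rangle&>\epsilon/3
   &&\text{if $b_i(y)\le-\tfrac9{10}\epsilon$ and $i$ is large.}
   \label{eq:strong}
\end{align}
We shall use finitely many such sequences $z_i$, and we let $\beta_i$ inherit
\eqref{eq:strong} for them. Then $\zeta$ points strictly into $W_i$ whenever
$y\in\partial W_i$.

If $C$ had dimension three, a strainer in $C$ would give six vectors $\zeta$
close to $\pm e_1,\pm e_2,\pm e_3$ in a tangent space of $M_i$. No unit
vector $v$ satisfies \eqref{eq:weak} for all six. So $\dim C\le2$.

\case{B1}{$\dim C\le1$.}
Here $C$ is a point, a segment or a circle. Take a minimal finite covering of
$C$ by small open balls of $Y$, with centers $z_j\in C$ and radii
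$r_j<r(Y,z_j)$. By minimality, no point of $C$ lies in three of them. After
shrinking the radii slightly, the same holds for the closed balls, and no
point of $C$ lies on two of the boundary spheres. No three of the closed
balls have a common point in $Y$ either. Otherwise their intersections with
$C$, which are short arcs, would meet pairwise, and so would have a common
point.

Choose $\epsilon$ so small that $\{b\ge-\epsilon\}$ is covered by the open
balls and has no point on two of the spheres. Lift the centers to $M_i$. For
large $i$ the lifted balls have the same properties with respect to $W_i$,
and they lie in the interior of $N_i$. They are good, by
Assertion~\ref{ass:dim} and Case~(A). Domains in $\G$ close to these balls,
together with the collar \eqref{eq:collar}, whose frontier is $\partial W_i$,
satisfy the hypotheses of Lemma~\ref{lem:glue} with $V=N_i$. So $N_i\in\G$.

\case{B2}{$\dim C=2$.}
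We show that $W_i$ is a handlebody with one two-handle attached. Take a point
$o$ at which $C$ has tangent cone $\R^2$, and a sufficiently accurate
strainer $a_1^\pm,a_2^\pm\in C$ at $o$. Denote lifts of these five points to
$M_i$ by the same letters. Let $u_j$ be a smoothing of
$d_{a_j^-}-d_{a_j^-}(o)$ near $o$, and put $u=(u_1,u_2)$. Choose first
$\sigma>0$ small, and then $\epsilon<\sigma/4$ small, so that the following
hold in $M_i$ for large $i$.
\begin{enumerate}
\item[(i)] At each $y\in B(o,3\sigma)$ there are orthonormal vectors
 $e_1,e_2$ such that $\nabla u_j$ is within $1/100$ of $e_j$, and all vectors
 of $\dir y{a_j^\pm}$ are within $1/100$ of $\pm e_j$.
\item[(ii)] The number $1/(100\sigma)$ is a Hessian bound for each
 $d_{a_j^\pm}$ on $B(o,3\sigma)$.
\item[(iii)] If $y\in W_i$ and $2\sigma\le|oy|\le3\sigma$, then
 $|u(y)|>\sigma$.
\end{enumerate}
Here (i) follows from Toponogov's theorem. For (iii), the first variation
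formula at $o$ shows that the limit of $|u|$ is at least $\frac9{10}|oy|$ at
points $y\in C$ near $o$. Moreover $W_i$ lies as close to $C$ as we like when
$\epsilon$ is small and $i$ is large.

Let $T$ be the component of $\{y\in W_i\cap B(o,3\sigma):|u(y)|\le\sigma\}$
that contains $o$. By (iii), $T\subset B(o,2\sigma)$. A minimal geodesic from
a point of $W_i$ to $o$ cannot leave $W_i$, since its direction points inward
along $\partial W_i$. As $|u|<\sigma$ on $B(o,\sigma/2)$, it follows that
\begin{equation}\label{eq:T}
 W_i\cap B(o,\sigma/2)\subset T .
\end{equation}
Put $H=\overline{W_i-T}$ and $E=T\cap\{|u|=\sigma\}$.

\begin{ass}\label{ass:T}
$T$ is a two-handle attached to $H$ along the annulus $E$.
\end{ass}

\begin{proof}
By (i), $u$ is a submersion on $T$. On $T\cap\partial W_i$, the vector
$\nabla\beta_i$ has positive inner product with the directions to all four
points $a_j^\pm$. By (i), no vector in the span of $\nabla u_1$ and
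$\nabla u_2$ has this property. So the restriction of $u$ to $\partial W_i$
is also a submersion there. By Ehresmann's theorem, $T$ is the product of the
disk of radius $\sigma$ with a compact connected one-manifold, whose boundary
corresponds to $T\cap\partial W_i$. A shortest geodesic from $o$ to $A_i$
reaches $\partial W_i$ after length $\epsilon+o(1)<\sigma/2$. So $T$ meets
$\partial W_i$ by \eqref{eq:T}, and the one-manifold is an interval.
\end{proof}

\begin{ass}\label{ass:H}
$H$ is a handlebody.
\end{ass}

\begin{proof}
The set $H$ is a manifold with corners, and it is connected because $W_i$ and
$E$ are. By \eqref{eq:T} we have $\sigma/2\le d_o\le2$ on $H$, so
$c'=4/\sigma+1$ is a Hessian bound for $d_o$ there. Put $\lambda=6c'$ and
$\eta=\min\{1/\lambda,\epsilon/4\}$. We apply Lemma~\ref{lem:handle} to
\[
 f=-e^{-b_i}-\frac\eta\lambda\,e^{-\lambda d_o}.
\]
After division by $e^{-b_i(y)}$, the pairs \eqref{eq:jet} take the form
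\begin{gather*}
 w=-\int v\,d\mu-\kappa\int\xi\,d\nu,\\
 Q=(c_i+\kappa c')\,g-\int v\otimes v\,d\mu
   -\kappa\lambda\int\xi\otimes\xi\,d\nu .
\end{gather*}
Here $\mu$ and $\nu$ are probability measures on $\dir y{A_i}$ and $\dir yo$.
The number $\kappa=\eta\,e^{b_i(y)-\lambda|oy|}$ is at most $\eta$, and it
has a positive lower bound independent of $i$ and $y$.

We first check condition (1). A point $y\in\partial H-E$ lies on
$\partial W_i$. There any $\zeta\in\dir yo$ points strictly into $H$, and
$\langle w,\zeta\rangle>\epsilon/3-\eta>0$ by \eqref{eq:strong}.

At a point $y\in E$, choose $j$ and a sign with $\pm u_j(y)\ge\sigma/\sqrt2$.
Let $a=a_j^\pm$ and $\zeta\in\dir ya$. By (i), $|u|$ increases along $\zeta$.
If $y\in\partial W_i$, then $\zeta$ also points into $W_i$. So $\zeta$ points
strictly into $H$. By (i) again, $d_a\pm u_j$ is $1/50$-Lipschitz along a
minimal geodesic from $y$ to $o$, whence $d_a(o)-d_a(y)\ge\frac35\sigma$. Now
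\eqref{eq:semi} and (ii) give $\langle-\zeta,\xi\rangle\ge1/4$ for all
$\xi\in\dir yo$. With \eqref{eq:weak} we obtain
$\langle w,\zeta\rangle\ge\kappa/4-o(1)>0$.

To check condition (2), suppose that $w=0$, and fix $\xi\in\dir yo$. Then
$\int\langle v,\xi\rangle\,d\mu\ge-\eta$. For large $i$ we also have
$\langle v,\xi\rangle\le\eta$ for all $v\in\dir y{A_i}$, by \eqref{eq:weak}.
Hence
\[
 \int|\langle v,\xi\rangle|\,d\mu\le3\eta\le1/2 .
\]
Any unit vector $n$ satisfies
$\langle n,v\rangle^2+\langle n,\xi\rangle^2\le1+|\langle v,\xi\rangle|$.
Integrating, we see that the traces of $\int v\otimes v\,d\mu$ and
$\int\xi\otimes\xi\,d\nu$ on $n^\perp$ add up to at least $1/2$. Both are
nonnegative and $\kappa\lambda\le1$, so the trace of $Q$ on $n^\perp$ is at
most
\[
 2c_i+2\kappa c'-\kappa\lambda/2=2c_i-\kappa c' .
\]
This is negative for large $i$.
\end{proof}

By \eqref{eq:collar} and Assertions~\ref{ass:T} and~\ref{ass:H}, $N_i$ is a
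handlebody with one two-handle attached. So $N_i\in\G$ by \eqref{eq:nil} and
Lemma~\ref{lem:nil}. This finishes the proof of Theorem~\ref{thm:local}, and
with it that of Theorem~\ref{thm:main}.\qed

\end{document}
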